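\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\diag{\operatorname{diag}}

\title{Todd genus and sources of holomorphic $\C^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in each dimension $n\geq3$ every positive integer is the Todd genus of a simply connected compact complex manifold carrying a $\C^*$-action with isolated fixed points. We also realize by complex threefolds all but two members of the exceptional family in the Ahara--Jang classification of actions with four fixed points.
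\end{abstract}

\maketitle

Let $\C^*$ act holomorphically, with finitely many fixed points, on a compact connected complex manifold $X$. The Todd genus of $X$ counts the sources, that is, the fixed points at which all weights are positive. A projective manifold has exactly one source, because the orbits issuing from a source fill a dense open set. We ask whether the complex structure alone forbids a second source, or at least bounds their number. A second source is known to be impossible for complex surfaces and for actions which extend to a torus of maximal dimension. We show that there is no bound from dimension three on. Our main result, Theorem \ref{main}, gives simply connected threefolds with $k$ sources, $4k$ fixed points and prescribed weights. For $k=1$ it gives complex threefolds with the Betti numbers of $\P^3$ whose weights cannot occur in symplectic geometry. The threefolds compactify quotients of $PSL_2(\C)$ by Kleinian groups, in the way introduced by Guillot \cite{Gu}. Each end of the quotient contributes one source.

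\tableofcontents

\section{Sources counted by the Todd genus}\label{counting}

Let $\T=\C^*$ act holomorphically on a compact complex manifold $X$ of dimension $n$, and assume that $X^\T$ is finite. The weights at a fixed point $x$ are the weights of the representation $T_xX$. Let $N_i$ be the number of fixed points with exactly $i$ negative weights. Thus $N_0$ is the number of sources.

\begin{theorem}[Kosniowski \cite{Ko}]\label{kos}
We have $N_i=N_{n-i}$ and
\begin{equation}
\chi_y(X):=\sum_{p=0}^n\chi(X;\Omega^p_X)\,y^p=\sum_{i=0}^nN_i\,(-y)^i\,.
\end{equation}
In particular the Todd genus $\chi(X;\mathcal O_X)$ is equal to $N_0$.
\end{theorem}

The reason is as follows. By the holomorphic Lefschetz formula the equivariant $\chi_y$-genus is equal to
\begin{equation}\label{lef}
\sum_{x\in X^\T}\;\prod_{w\text{ weight at }x}\frac{1+y\,t^{-w}}{1-t^{-w}}\,.
\end{equation}
It is a Laurent polynomial in $t$ with finite limits at $0$ and $\infty$, hence a constant. The two limits give the theorem.

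This argument says nothing about the size of $N_0$. For connected $X$ with $X^\T\neq\emptyset$ the following is known.
\begin{itemize}
\item If $X$ is algebraic, then $N_0=1$ by the decomposition of Bia\l ynicki-Birula \cite{BB}. The same holds for K\"ahler manifolds, see Frankel \cite{Fr} and Carrell--Sommese \cite{CS}.
\item If $X$ is any complex surface, then $N_0=1$, see Carrell--Howard--Kosniowski \cite{CHK} and the discussion in \cite{Ja2}.
\item If the action extends to an effective action of $(\C^*)^n$, then $N_0=1$. Ishida and Masuda \cite{IM} proved this when the odd cohomology vanishes. Ishida and Karshon \cite{IK} removed that assumption by showing that $X$ is toric.
\end{itemize}
For symplectic circle actions with isolated fixed points the Todd genus is $0$ or $1$, by Feldman \cite{Fe}. For almost complex manifolds it takes every positive value, already in real dimension four \cite[Theorem 5.1]{Ma}. Our question is therefore a question about integrability.

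\section{Threefolds with four fixed points}\label{four}

For a positive integer $m$ let $W(m)$ denote the following list of weights at four points:
\begin{equation}
W(m):\qquad(1,2,3),\quad(1,-1,m),\quad(-1,1,-m),\quad(-1,-2,-3)\,.
\end{equation}

\begin{theorem}[Ahara \cite{Ah} for $c_1^3\neq0$, Jang \cite{Ja1} in general]
Suppose that a circle acts effectively on a compact almost complex manifold of real dimension six and Todd genus one, with exactly four fixed points. Then the weights are those of a linear action on $\P^3$ or on the smooth quadric threefold, or they form the list $W(m)$ for some $m\geq1$.
\end{theorem}

The lists $W(2),\dots,W(5)$ occur on $\P^3$, on the quadric, and on the Fano threefolds $V_5$ and $V_{22}$. By Tolman \cite{To} no list $W(m)$ with $m\geq 6$ comes from a Hamiltonian action.

These four projective threefolds are equivariant compactifications of $\Gamma\backslash PSL_2(\C)$, where $\Gamma$ is the finite triangle group of type $(2,3,m)$, see Mukai--Umemura \cite{MU}. Infinite groups were treated by Guillot \cite{Gu}, whose paper is the closest earlier work. He constructed equivariant compactifications for convex cocompact Kleinian groups. He also studied in detail the case of Fuchsian triangle groups, which is governed by Halphen's differential equations. The compactification in \S\ref{compact} and the idea of contracting its boundary are taken from this work. For a Fuchsian triangle group the count of fixed points made below gives two sources, so the value $N_0=2$ is implicit in Guillot's examples.

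What we add is a family of groups with any number of prescribed triangular ends, chosen so that the compactification is simply connected. We then determine the fixed points and the Betti numbers of a small model.

\section{The main result}

Let $G=PSL_2(\C)=PGL_2(\C)$. We identify $\T$ with the subgroup of matrices $\diag(t,1)$.

\begin{theorem}\label{main}
Let $k\geq1$ and let $m_1,\dots,m_k\geq7$ be integers. There exists a compact, connected and simply connected complex threefold $X$ with a holomorphic action of $G$ such that $\T$ has exactly $4k$ fixed points, with the weights
\begin{equation}
W(m_1),\;W(m_2),\;\dots,\;W(m_k)\,.
\end{equation}
Moreover $b_2(X)=2k-1$, $b_3(X)=0$ and
\begin{equation}\label{chiy}
\chi_y(X)=k\,(1-y+y^2-y^3)\,.
\end{equation}
\end{theorem}

The case $k=1$ concerns the classification of \S\ref{four}.

\begin{corollary}\label{corfour}
For every $m\geq7$ the list $W(m)$ is realized by a holomorphic $\C^*$-action on a simply connected compact complex threefold with the Betti numbers of $\P^3$.
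\end{corollary}

Blowing up and taking products we answer the question of \S\ref{counting}.

\begin{corollary}\label{corgeo}
For all integers $j\geq k\geq1$ there is a simply connected compact complex threefold with $b_3=0$ and a $\C^*$-action with isolated fixed points such that
\begin{equation}
(N_0,N_1,N_2,N_3)=(k,j,j,k)\,.
\end{equation}
\end{corollary}

\begin{corollary}\label{cortodd}
Let $n\geq3$ and $k\geq1$. There is a simply connected compact complex manifold of dimension $n$ and Todd genus $k$, without odd rational cohomology, which has a $\C^*$-action with isolated fixed points. The action extends to an effective action of $(\C^*)^{n-2}$.
\end{corollary}

The groups are constructed in \S\ref{groups} and the threefolds in \S\ref{compact}--\ref{contract}. The proofs are completed in \S\ref{topology}.

\section{Kleinian groups with triangular ends}\label{groups}

The group $G$ acts on the hyperbolic space $\HH^3$ and on the closed ball $\overline\HH{}^3=\HH^3\cup\P^1$. We fix the integers $m_1,\dots,m_k\geq7$.

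\begin{proposition}\label{group}
There exist a discrete subgroup $\Gamma\subset G$ and a $\Gamma$-invariant open set $\Omega\subset\P^1$ with the following properties.
\begin{itemize}
\item[(i)] The action of $\Gamma$ on $\HH^3\cup\Omega$ is properly discontinuous and cocompact.
\item[(ii)] The Riemann surface $\Gamma\backslash\Omega$ is a disjoint union of spheres $S_1,\dots,S_k$. Exactly three points of $S_s$ come from points with nontrivial stabilizers. These stabilizers are cyclic of orders $2$, $3$ and $m_s$.
\item[(iii)] The stabilizers of the points of $\Omega$ generate $\Gamma$.
\end{itemize}
\end{proposition}

The group will come from a polyhedron. A \emph{prismatic $r$-circuit} of a simple polyhedron is a cyclic sequence of $r$ distinct faces such that consecutive faces share an edge and these $r$ edges are pairwise disjoint.

\begin{theorem}[Andreev \cite{An}, see \cite{RHD}]\label{andreev}
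Consider a simple combinatorial polyhedron which is neither a tetrahedron nor a triangular prism, and assign an angle in $(0,\pi/2]$ to each edge. There is a compact polyhedron in $\HH^3$ of this combinatorial type and with these dihedral angles if and only if the sum of the angles is
\begin{itemize}
\item greater than $\pi$ for the three edges at any vertex,
\item less than $\pi$ for the edges of any prismatic $3$-circuit,
\item less than $2\pi$ for the edges of any prismatic $4$-circuit.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Proposition \ref{group}]
Take a prism with top $A$, bottom $B$ and side faces $F_1,\dots,F_{3k+2}$, numbered cyclically. An edge with label $d$ will get the angle $\pi/d$. We label all vertical edges by $2$, and the other edges as follows, where $1\leq s\leq k$:
\begin{equation}
\begin{array}{c|ccc}
 & i=3s-2 & i=3s-1 & \text{other } i\\ \hline
A\cap F_i & 3 & m_s & 2\\
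B\cap F_i & 3 & 5 & 3
\end{array}
\end{equation}
For each $s$ we cut off the vertex $A\cap F_{3s-2}\cap F_{3s-1}$. This creates a triangular face $\Theta_s$, and we label its three edges by $2$.

Let us check the conditions of Theorem \ref{andreev}. At a vertex of $B$ the labels are $(2,3,3)$ or $(2,3,5)$. At every other vertex at least two labels are equal to $2$. So the first condition holds.

A prismatic circuit cannot contain $\Theta_s$, because any two edges of a triangle meet. There are at least five side faces, so a circuit of length $3$ or $4$ avoiding the triangles contains $A$ or $B$. It follows that the only prismatic $3$-circuits are $(A,F_{3s-2},F_{3s-1})$. Their angle sum is $\pi/2+\pi/3+\pi/m_s<\pi$. A $4$-circuit containing $B$ has an angle at most $\pi/3$, so its angle sum is less than $2\pi$. The remaining $4$-circuits have the form $(A,F_{i-1},F_i,F_{i+1})$. They are not prismatic, since at least one top vertex of $F_i$ has not been cut off. Hence there is a compact polyhedron $P\subset\HH^3$ with the given angles.

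By Poincar\'e's theorem the reflections in all faces of $P$ generate a discrete Coxeter group with strict fundamental domain $P$. Let $a,b,f_i$ be the reflections in $A,B,F_i$, and let $R$ be the subgroup which they generate. We define $\Gamma\subset R$ to be the subgroup of index two preserving the orientation, and we set
\begin{equation}
K=\bigcup_{g\in R}gP\,.
\end{equation}
The stabilizer in $R$ of a point $x\in P$ is generated by the reflections in those faces among $A,B,F_i$ which contain $x$. Each $\Theta_s$ is perpendicular to the adjacent faces. Therefore near $x$ the set $K$ is a half-ball if $x$ lies on some $\Theta_s$, and a ball otherwise.

Thus $K$ is closed, connected and locally convex, hence convex. Its boundary is a locally finite disjoint union of planes, and its complement is the disjoint union of the open half-spaces cut off by these planes. Let $\Omega$ be the union of the open discs at infinity of these half-spaces. The nearest point retraction
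\begin{equation}
\HH^3\cup\Omega\longrightarrow K
\end{equation}
is the orthogonal projection on each half-space. It is continuous, proper and $R$-equivariant, and it maps $\Omega$ homeomorphically onto $\partial K$. Since $\Gamma$ acts properly and cocompactly on $K$, we get (i). The quotient $\Gamma\backslash\partial K$ is the disjoint union of the doubles of the triangles $\Theta_s$, whose angles are $\pi/2,\pi/3,\pi/m_s$. This gives (ii).

Let $\Gamma'$ be the subgroup generated by the stabilizers in $\Gamma$ of the points of $\Omega$. It is normal in $R$. It contains the rotations $af_{3s-2}$ and $af_{3s-1}$, since each of them fixes a vertex of $\Theta_s$. So in $R/\Gamma'$ we have
\begin{equation}
f_{3s-2}=f_{3s-1}=a\qquad\text{for }s=1,\dots,k\,.
\end{equation}
The relations $(bf_1)^3=(bf_2)^5=1$ now give $b=a$. For each of the other indices $i$ the relations $(af_i)^2=(bf_i)^3=1$ give $f_i=a$. Hence $R/\Gamma'$ has order at most two, and $\Gamma'=\Gamma$.
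\end{proof}

\section{Compactification of the quotient}\label{compact}

We view $G$ as an open subset of the space $\P^3$ of nonzero $2\times2$ matrices up to scale. Its complement is the quadric of matrices of rank one. We identify the quadric with $\P^1\times\P^1$ by sending a matrix to its column space and its row space. Left multiplication acts on the first factor, and right multiplication on the second. We will divide by $\Gamma$ on the left. The action of $G$ which remains is right multiplication, so $t\in\T$ multiplies the first column by $t$.

Below, the \emph{ruling} of a product of two curves is the projection to the second factor. The \emph{normal degree} of a ruled divisor is the degree of its normal bundle on a fibre of the ruling.

\begin{proposition}\label{Y}
There is a compact connected complex threefold $Y$ with an action of $G$ and with a dense open orbit $\Gamma\backslash G$. The complement of this orbit has $k$ connected components. The component with index $s$ is a union of four smooth invariant divisors
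\begin{equation}
D\simeq S_s\times\P^1\,,\qquad E_d\simeq\P^1\times\P^1\quad(d=2,3,m_s)\,,
\end{equation}
whose rulings are equivariant maps to the standard $G$-variety $\P^1$. Moreover:
\begin{itemize}
\item[(a)] The divisors $E_d$ are pairwise disjoint. Each of them meets $D$ transversally, along a curve which is a section of both rulings.
\item[(b)] The normal degree of $E_d$ is $-d$, and the normal degree of $D$ is $-1$.
\item[(c)] The set $E_d\setminus D$ contains exactly two $\T$-fixed points. At one of them the weights along the base of the ruling, along its fibre and in the normal direction are $1$, $-1$ and $d$. At the other one the weights are opposite.
\end{itemize}
\end{proposition}

\begin{proof}
The ball $\overline\HH{}^3$ is the space of nonzero positive semidefinite Hermitian $2\times2$ matrices up to positive scale. The map
\begin{equation}
\P^3\longrightarrow\overline\HH{}^3\,,\qquad[M]\mapsto[MM^*]
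\end{equation}
is continuous, proper and equivariant for left multiplication. It sends a matrix of rank one to its column space. The preimage of $\HH^3\cup\Omega$ is the connected open set
\begin{equation}
U=G\cup(\Omega\times\P^1)\,.
\end{equation}
By Proposition \ref{group}(i) the action of $\Gamma$ on $U$ is properly discontinuous and cocompact. It is free away from the lines $\ell_z=\{z\}\times\P^1$, where $z\in\Omega$ has a nontrivial stabilizer $\Gamma_z$. These lines form a locally finite disjoint family. Let $\widetilde U$ be the blow-up of $U$ along all of them, and let
\begin{equation}
Y=\Gamma\backslash\widetilde U\,.
\end{equation}
This is a compact connected complex space. Right multiplication preserves each $\ell_z$, so $G$ acts on $Y$.

Let $\Gamma_z$ have order $d>1$. After conjugating $\Gamma$ we can assume that $\ell_z$ consists of the matrices with zero first row, and that $\Gamma_z$ is generated by $\diag(\zeta,1)$ with $\zeta=e^{2\pi i/d}$. The exceptional divisor over $\ell_z$ is $\P^1\times\P^1$, the factors being the directions of the first and of the second row. The group $\Gamma_z$ acts on it trivially and $G$ acts diagonally. Consider the chart of the blow-up with coordinates $(\alpha,\beta,u)$, in which
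\begin{equation}\label{chart}
M=\begin{pmatrix}u&u\beta\\ \alpha&1\end{pmatrix},\qquad\det M=u\,(1-\alpha\beta)\,.
\end{equation}
The exceptional divisor is $\{u=0\}$. The chart meets both of its $G$-orbits, so the translates of the chart cover it. The generator of $\Gamma_z$ acts by $u\mapsto\zeta u$. Hence $Y$ is smooth, with local coordinates $(\alpha,\beta,u^d)$.

The exceptional divisor maps isomorphically onto a divisor $E_d\subset Y$. The quotient map is ramified to order $d$ along it, so the normal degree of $E_d$ is $-d$. The strict transform of $\Omega\times\P^1$ is isomorphic to $\Omega\times\P^1$, and its image in $Y$ is the disjoint union of the divisors $D=S_s\times\P^1$. In our chart $D$ is given by $\alpha\beta=1$. It meets $E_d$ transversally along the diagonal of $E_d$, which is the curve $\{z\}\times\P^1$ of $D$. This proves (a).

The element $t\in\T$ acts by
\begin{equation}
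(\alpha,\beta,u^d)\mapsto(t\alpha,\;t^{-1}\beta,\;t^du^d)\,,
\end{equation}
and $\alpha$ is the coordinate on the base of the ruling. There are two fixed points off the diagonal of $E_d$, and the origin of the chart is one of them. They are exchanged by an element of $G$ which conjugates $t$ to $t^{-1}$. This proves (c).

It remains to find the normal degree of $D$. The biinvariant holomorphic volume form of $G$ is given on the affine chart $M_{22}=1$ by
\begin{equation}
\frac{dM_{11}\wedge dM_{12}\wedge dM_{21}}{(\det M)^2}
=\frac{du}{u}\wedge\frac{d\beta\wedge d\alpha}{(1-\alpha\beta)^2}\,.
\end{equation}
It descends to a meromorphic form on $Y$ without zeros, with double poles along the divisors $D$ and simple poles along the divisors $E_d$. Let $C\simeq S_s\simeq\P^1$ be a fibre of the ruling of $D$. By adjunction and (a)
\begin{equation}
-2=(K_Y+D)\cdot C=-(D+E_2+E_3+E_{m_s})\cdot C=-D\cdot C-3\,.
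\end{equation}
Thus $D\cdot C=-1$.
\end{proof}

\section{Contraction of the boundary}\label{contract}

The fixed points of $\T$ on $Y$ are not isolated, since two fibres of each divisor $D$ are fixed pointwise. We remove these curves by blowing down.

\begin{theorem}[Nakano \cite{Na}, Fujiki--Nakano \cite{FN}]\label{nakano}
Let $Z$ be a smooth compact divisor in a complex threefold $V$. Suppose that $Z$ is a $\P^1$-bundle over a smooth curve $L$ and has normal degree $-1$. Then there is a complex threefold $V'$ containing $L$ such that $V$ is the blow-up of $V'$ along $L$, with exceptional divisor $Z\to L$.
\end{theorem}

We need three elementary facts about the blow-down $\sigma:V\to V'$.
\begin{enumerate}
\item If $G$ acts on $V$ preserving $Z$ and its ruling, then the action descends to $V'$. Indeed, the induced map $G\times V'\to V'$ is continuous and it is holomorphic away from $G\times L$.
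\item Suppose that a smooth divisor $E\subset V$ meets $Z$ transversally along a section of the ruling. Then $E'=\sigma(E)$ is smooth, $E\to E'$ is an isomorphism and $\sigma^*E'=E+Z$. Indeed, $E$ meets every fibre in one reduced point. So at each point of $L$ a local equation of $E'$ has a nonzero linear part, and $E\to E'$ is the blow-up of a smooth curve in a smooth surface. If two such divisors are disjoint, then their images meet transversally, exactly along $L$.
\item In the situation of (1), let $x\in Z$ be a $\T$-fixed point with the weights $\kappa$ along the base, $\mu$ along the fibre and $\lambda$ in the normal direction. Then the weights at $\sigma(x)$ are $\kappa,\lambda,\lambda+\mu$. This is read off from the standard chart of a blow-up.
\end{enumerate}

\begin{proposition}\label{X}
There is a sequence of $3k$ equivariant blow-downs $Y\to X$ to a compact complex threefold $X$ with the following properties. The complement of $\Gamma\backslash G$ in $X$ is a disjoint union of $k$ surfaces, each homeomorphic to $\P^1\times\P^1$. The torus $\T$ has exactly $4k$ fixed points in $X$, with the weights $W(m_1),\dots,W(m_k)$.
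\end{proposition}

\begin{proof}
We work with one component of the boundary and write $m=m_s$. Images of divisors keep their names.

By Proposition \ref{Y}(b) we can contract $D$ to a curve. By (2) the divisors $E_2$ and $E_3$ stay smooth and their normal degrees become $-1$ and $-2$. They now meet transversally along a curve, which is the diagonal of each of them.

Next we contract $E_2$. By (2) again, $E_3$ stays smooth and its normal degree becomes $-1$. Finally we contract $E_3$.

Altogether $D\cup E_2\cup E_3$ is mapped onto a single curve $L$, equivariantly isomorphic to $\P^1$, and the complement of this union is unchanged. The diagonal $E_m\cap D$ is mapped bijectively onto $L$. Therefore the boundary component of $X$ is a continuous bijective image of $E_m$, and it is the disjoint union of $L$ and $E_m\setminus D$.

The torus has no fixed points in $\Gamma\backslash G$, since $\Gamma$ is discrete. It has two fixed points in $E_m\setminus D$, with the weights $(1,-1,m)$ and $(-1,1,-m)$. It also has two fixed points in $L$. They are the images of the two fixed points of $E_3\setminus D$, near which the first two contractions change nothing. By Proposition \ref{Y}(c) we can apply (3) with $(\kappa,\mu,\lambda)=\pm(1,-1,3)$. We obtain the weights $\pm(1,3,2)$. The four points together give the list $W(m)$.
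\end{proof}

\begin{example}\rm
Propositions \ref{Y} and \ref{X} do not use property (iii) of $\Gamma$. Their proofs apply as well to the icosahedral group, with $\Omega=\P^1$, $k=1$ and $m=5$. They then give the weights $W(5)$ of the Mukai--Umemura threefold. For a Fuchsian triangle group of type $(2,3,m)$ the set $\Omega$ consists of two discs, and the list $W(m)$ appears twice.
\end{example}

\section{Topology of the threefold and proofs of the main results}\label{topology}

\begin{proposition}\label{top}
The threefold $X$ is simply connected and $b_3(X)=0$.
\end{proposition}

\begin{proof}
Let $U^\circ$ be the complement of the lines $\ell_z$ in $U$. The complement of $G$ in $U^\circ$ is a divisor, so $\pi_1(G)=\Z/2$ maps onto $\pi_1(U^\circ)$. For any $g\in G$ the nontrivial class is represented by the boundary of the disc
\begin{equation}
\{\,[g\cdot\diag(\lambda,1)]\;:\;|\lambda|\leq1\,\}\subset\P^3\,.
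\end{equation}
If $g\cdot[0:1]$ is a point of $\Omega$ with trivial stabilizer, then this disc lies in $U^\circ$. Hence $U^\circ$ is simply connected.

The group $\Gamma$ acts freely on $U^\circ$, and the quotient is the complement in $Y$ of all the divisors $E_d$. We obtain a surjection
\begin{equation}
\Gamma=\pi_1(\Gamma\backslash U^\circ)\longrightarrow\pi_1(Y)\,.
\end{equation}
A small loop around $E_d$ is contractible in $Y$. In the chart (\ref{chart}) it lifts to a path from $u$ to $\zeta u$, so up to conjugacy it represents a generator of $\Gamma_z$. Thus the kernel contains all the groups $\Gamma_z$. By Proposition \ref{group}(iii) the manifold $Y$ is simply connected. Blowing down does not change the fundamental group, so $X$ is simply connected too.

Now we use rational coefficients. The group $\Gamma$ acts with finite stabilizers on the contractible complex $K$, so $H_*(\Gamma)=H_*(\Gamma\backslash K)$. The space $\Gamma\backslash K$ consists of two copies of $P$ glued along all faces except the triangles $\Theta_s$. It is a $3$-sphere with $k$ open balls removed, hence $H_3(\Gamma)=0$. The group $G$ has the rational homology of a $3$-sphere. The spectral sequence of the covering
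\begin{equation}
H_p(\Gamma;H_q(G))\Longrightarrow H_{p+q}(\Gamma\backslash G)
\end{equation}
shows that $\dim H_3(\Gamma\backslash G)\leq1$. By Poincar\'e duality $\dim H^3_c(\Gamma\backslash G)\leq1$.

Let $\Sigma$ be the complement of $\Gamma\backslash G$ in $X$. In the exact sequence
\begin{equation}
H^3_c(\Gamma\backslash G)\longrightarrow H^3(X)\longrightarrow H^3(\Sigma)
\end{equation}
the last term vanishes by Proposition \ref{X}. So $b_3(X)\leq1$. The intersection form on $H^3(X)$ is skew-symmetric and nondegenerate, which forces $b_3(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take the threefold $X$ of Proposition \ref{X}. Each list $W(m_s)$ has exactly one point with $i$ negative weights, for $i=0,1,2,3$. So Theorem \ref{kos} gives (\ref{chiy}). By Proposition \ref{top} the manifold $X$ is simply connected and its odd Betti numbers vanish. Its Euler characteristic $2+2b_2(X)$ is equal to the number $4k$ of fixed points. Hence $b_2(X)=2k-1$.
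\end{proof}

Corollary \ref{corfour} is the special case $k=1$.

\begin{proof}[Proof of Corollary \ref{corgeo}]
Theorem \ref{main} gives the case $j=k$. Suppose that a threefold has a fixed point with weights $w_1>w_2>w_3$ and $w_1>0$, as $X$ does. Blow up this point. It is replaced by three isolated fixed points, with the weights
\begin{equation}
(w_p,\;w_q-w_p,\;w_r-w_p)\,,\qquad\{p,q,r\}=\{1,2,3\}\,.
\end{equation}
Exactly one of them is a source if the original point was a source, and none otherwise. So $N_0$ is unchanged, while the number of fixed points grows by two. By the symmetry in Theorem \ref{kos}, both $N_1$ and $N_2$ grow by one. The new point with $p=1$ again has distinct weights, the largest being positive, so the step can be repeated. Blowing up a point changes neither $\pi_1$ nor $b_3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cortodd}]
Take $X\times\P^{n-3}$ with the product action of $\T\times(\C^*)^{n-3}$, and restrict the action to a generic one-parameter subgroup. The Todd genus is multiplicative and it is equal to one for $\P^{n-3}$.
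\end{proof}

\section{Comparison with K\"ahler geometry}

The limit of (\ref{lef}) gives the formula for $\chi_y(X)$ which one would get from a decomposition into cells. For $k\geq2$ there is no such decomposition of Bia\l ynicki-Birula type. For a fixed point $x$ let
\begin{equation}
X_x^+=\{\,p\in X\;:\;\lim_{t\to0}t\cdot p=x\,\}\,.
\end{equation}
The $k$ sources give disjoint nonempty open sets. The remaining sets $X_x^+$ are immersed submanifolds of real codimension at least two, so the complement of their union is connected. Therefore the sets $X_x^+$ do not cover $X$.

On a compact K\"ahler manifold, a holomorphic vector field with a finite nonempty zero set forces $H^q(X;\Omega_X^p)=0$ for $p\neq q$, by Carrell--Lieberman \cite{CL}. For our threefolds the equality $\chi(X;\mathcal O_X)=k$ gives
\begin{equation}
\dim H^2(X;\mathcal O_X)\geq k-1\,.
\end{equation}
Bott's residue formula \cite{Bo} gives
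\begin{equation}
c_1(X)^3=\sum_{s=1}^k(72-2m_s^2)\,.
\end{equation}
So $c_1^3$ is unbounded already for complex threefolds with four fixed points and Todd genus one. In the Hamiltonian case it takes only the values $64$, $54$, $40$ and $22$, see \cite{To}.

\begin{remark}\rm
We do not decide whether the two remaining lists $W(1)$ and $W(6)$ occur on compact complex threefolds. Nor do we know whether the inequality $N_1\geq N_0$ of Corollary \ref{corgeo} holds for every compact complex threefold with isolated fixed points.
\end{remark}

\begin{thebibliography}{RHD}

\bibitem[Ah]{Ah} K.~Ahara, \emph{6-dimensional almost complex $S^1$-manifolds with $\chi(M)=4$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 38 (1991), 47--72.

\bibitem[An]{An} E.~M.~Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Math. USSR Sb. 10 (1970), 413--440.

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

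\bibitem[Bo]{Bo} R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.

\bibitem[CHK]{CHK} J.~Carrell, A.~Howard, C.~Kosniowski, \emph{Holomorphic vector fields on complex surfaces}, Math. Ann. 204 (1973), 73--81.

\bibitem[CL]{CL} J.~Carrell, D.~Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973), 303--309.

\bibitem[CS]{CS} J.~Carrell, A.~Sommese, \emph{$\C^*$-actions}, Math. Scand. 43 (1978), 49--59.

\bibitem[Fe]{Fe} K.~E.~Feldman, \emph{Hirzebruch genera of manifolds equipped with a Hamiltonian circle action}, arXiv:math/0110028.

\bibitem[Fr]{Fr} T.~Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959), 1--8.

\bibitem[FN]{FN} A.~Fujiki, S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. 7 (1971/72), 637--644.

\bibitem[Gu]{Gu} A.~Guillot, \emph{Sur les \'equations d'Halphen et les actions de $SL_2(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 221--294.

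\bibitem[IK]{IK} H.~Ishida, Y.~Karshon, \emph{Completely integrable torus actions on complex manifolds with fixed points}, Math. Res. Lett. 19 (2012), arXiv:1203.0789.

\bibitem[IM]{IM} H.~Ishida, M.~Masuda, \emph{Todd genera of complex torus manifolds}, Algebr. Geom. Topol. 12 (2012), arXiv:1203.3129.

\bibitem[Ja1]{Ja1} D.~Jang, \emph{Circle actions on almost complex manifolds with 4 fixed points}, Math. Z. 294 (2020), arXiv:1701.08238.

\bibitem[Ja2]{Ja2} D.~Jang, \emph{Circle actions on four dimensional almost complex manifolds with discrete fixed point sets}, arXiv:1912.04128.

\bibitem[Ko]{Ko} C.~Kosniowski, \emph{Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. 2 (1970), 43--48.

\bibitem[Ma]{Ma} M.~Masuda, \emph{Unitary toric manifolds, multi-fans and equivariant index}, Tohoku Math. J. 51 (1999), 237--265.

\bibitem[MU]{MU} S.~Mukai, H.~Umemura, \emph{Minimal rational threefolds}, in: Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 490--518.

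\bibitem[Na]{Na} S.~Nakano, \emph{On the inverse of monoidal transformation}, Publ. Res. Inst. Math. Sci. 6 (1970/71), 483--502.

\bibitem[RHD]{RHD} R.~Roeder, J.~Hubbard, W.~Dunbar, \emph{Andreev's theorem on hyperbolic polyhedra}, Ann. Inst. Fourier 57 (2007), 825--882.

\bibitem[To]{To} S.~Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\end{thebibliography}

\end{document}
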